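\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[thm]{Algorithm}

\newcommand{\pv}[1]{\mathsf{#1}}
\newcommand{\Gnil}{\mathsf{G_{nil}}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\wh}{\widehat}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize m}}}}

\begin{document}
\title[Group topologies on a free group]{The pro-supersolvable and
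pro-polynilpotent group topologies on a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closures of rational subsets of a free group beyond the
pro-nilpotent topology. Membership in such a closure is shown to be decidable
for the pseudovariety $\pv{Su}$ of supersolvable groups and, for each $c$, for
the pseudovariety $\Gnil*\pv N_c$ of nilpotent-by-(class $c$) groups. In fact,
these pseudovarieties are hyperdecidable. Except in the nilpotent case, the
closure need not be rational. With one more nilpotent layer, even denseness of
finitely generated subgroups is undecidable. In particular, denseness for
solvable groups of derived length at most $k$ is undecidable for every
$k\geq3$. As an application, the supersolvable kernel of a finite monoid is
computable and $\pv J*\pv{Su}$ is decidable.
\end{abstract}
\maketitle

\section{Introduction}

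By a theorem of M.~Hall~\cite{MHall}, finitely generated subgroups of a free
group are closed in the profinite topology. Ribes and
Zalesski\u\i~\cite{RZ93} extended this to products of such subgroups, which
validated the algorithm of Pin and Reutenauer~\cite{PR} for the closure of a
rational subset. They then treated the pro-$p$ topology~\cite{RZ94}. For the
pseudovariety $\Gnil$ of finite nilpotent groups, Margolis, Sapir and
Weil~\cite{MSW} computed the closure of a finitely generated subgroup.
Almeida, Shahzamanian and Steinberg~\cite[Corollary~2.8]{ASS} proved that the
nil-closure of any rational subset is effectively rational, and
Alibabaei~\cite{Ali} went on to show that $\Gnil$ is tame, hence
hyperdecidable.

For larger classes of solvable groups, the results we know of concern
subgroups. Let $\pv{Su}$ be the pseudovariety of finite supersolvable groups.
Chen and Wu~\cite{CW} proved that the $\pv{Su}$-closure of a finitely generated
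subgroup is finitely generated, and Marion, Silva and Tracey~\cite{MSTsu}
proved that $\pv{Su}$-denseness is decidable. The latter authors also
considered the pseudovariety $\pv S_k$ of groups of derived length at most
$k$, and decided denseness and membership in the closure for
$k\leq2$~\cite{MSTk}.

In this paper, we prove that membership in the $\pv{Su}$-closure of a rational
subset is decidable, and indeed that $\pv{Su}$ is hyperdecidable
(Theorem~\ref{t:main}). We also compute a basis of the $\pv{Su}$-closure of a
finitely generated subgroup (Corollary~\ref{c:subgroup}). Next, writing
$\pv N_c$ for the pseudovariety of nilpotent groups of class at most $c$, we
settle the closure problem for all the pseudovarieties
\[\Gnil*\pv N_{c_1}*\cdots*\pv N_{c_k}\qquad(k\geq0,\ c_i\geq1).\]
The case $k=0$ is the one treated in~\cite{ASS}. For $k=1$, we obtain the same
positive results as for $\pv{Su}$. Here, as for $\pv{Su}$, the closure of a
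product of two finitely generated subgroups may fail to be rational
(Proposition~\ref{p:nonrational}), so the theorem of~\cite{ASS} cannot be
extended in its original form. For $k\geq2$, it is undecidable whether a
finitely generated subgroup is dense (Theorem~\ref{t:undec}). The same proof
shows that $\pv S_k$-denseness is undecidable for $k\geq3$, so the range
obtained in~\cite{MSTk} is optimal. We do not settle the problem for the
pseudovariety of all finite solvable groups.

Several ingredients have precedents. The passage from a subgroup to its
overgroups comes from~\cite{RZ94,MSW}. The local pseudovarieties
$\pv G_p*\pv{Ab}_{p-1}$ were studied by Auinger and Steinberg~\cite{AS06} and
used in~\cite{CW}. Denseness for them was related to polynomial congruences
in~\cite{MSTsu} and, in rank two, to Frobenius classes by Wu~\cite{Wu}. Our
treatment of a single prime is a version of the theorems of Ash~\cite{Ash} and
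Herwig and Lascar~\cite{HL}; see Steinberg~\cite{Ste} for extension-closed
pseudovarieties. It relies on profinite trees, as do~\cite{RZ94,AS04}. The main
additional difficulty is that the solutions at different primes must agree in a
common infinite nilpotent quotient. The undecidability proof borrows the idea of
encoding modules by subgroups from Umirbaev~\cite{Umi}. Tilings were applied to
membership problems in metabelian groups by Lohrey and Steinberg~\cite{LS}.

\section{Decidability of the closure of rational subsets}\label{s:dec}

Let $F=F(A)$ be the free group on a finite set $A$. If $\pv H$ is a
pseudovariety of groups, then the closure $\Cl_{\pv H}(L)$ of $L\subseteq F$ is
the intersection of the sets $\varphi^{-1}\varphi(L)$, where $\varphi$ runs over
the homomorphisms of $F$ onto members of $\pv H$. Rational subsets of $F$ are
given by finite automata over $A\cup A^{-1}$.

For pseudovarieties of groups, $\pv U*\pv V$ consists of the groups having a
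normal subgroup in $\pv U$ with quotient in $\pv V$. We write $\pv G_p$,
$\pv{Ab}$ and $\pv{Ab}_n$ for the pseudovarieties of $p$-groups, abelian groups
and abelian groups of exponent dividing $n$. The lower central series of $G$ is
$G=\gamma_1(G)\geq\gamma_2(G)\geq\cdots$. If $G$ is finite, then $\Phi(G)$ is
its Frattini subgroup and $O_{p'}(G)$ is its largest normal subgroup of order
prime to $p$.

Throughout this section we are in one of the following two cases:
\begin{enumerate}
\item[(I)] $\pv H=\pv{Su}$, $c=1$, and $\pv W_p=\pv{Ab}_{p-1}$ for each prime
$p$;
\item[(II)] $\pv H=\Gnil*\pv N_c$ with $c\geq0$, and $\pv W_p=\pv N_c$ for each
prime $p$.
\end{enumerate}
Put $\pv H_p=\pv G_p*\pv W_p$. Then $\pv H_p\subseteq\pv H$ and
$\pv G_p*\pv H_p=\pv H_p$. For $G\in\pv H$, the subgroup $\gamma_{c+1}(G)$ is
nilpotent and $G/O_{p'}(G)\in\pv H_p$. These facts are immediate in case~(II)
and standard in case~(I); cf.~\cite{AS06,CW}. Every subgroup $S$ of a finite
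group $G$ satisfies
\begin{equation}\label{e:index}
S=\bigcap_p S\,O_{p'}(G),
\end{equation}
because the index of $S$ in the right-hand side is prime to every $p$.

\subsection{Systems and their reduction to primes}
A \emph{system} $\Sigma$ consists of a finite nonempty set $X$ of variables and
a finite set $E$ of constraints. Each $e\in E$ has the form
\[x_{\alpha e}^{-1}x_{\omega e}\in L_e,\]
with $\alpha e,\omega e\in X$ and $L_e\subseteq F$ rational. A \emph{solution}
for a homomorphism $\varphi\colon F\to G$ is a tuple $x\in G^X$ with
$x_{\alpha e}^{-1}x_{\omega e}\in\varphi(L_e)$ for all $e$. We call $\Sigma$
\emph{$\pv H$-solvable} if it has a solution for every homomorphism onto a
member of $\pv H$. For instance, $w\in\Cl_{\pv H}(L)$ if and only if the system
\begin{equation}\label{e:member}
x_1^{-1}x_2\in L,\qquad x_1^{-1}x_2\in\{w\}
\end{equation}
is $\pv H$-solvable. Inevitability of a labeled graph is also an instance, with
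vertex labels expressed by means of one extra variable. So an algorithm for
$\pv H$-solvability shows that $\pv H$ is \emph{hyperdecidable} in the sense
of~\cite{Alm}.

By~\cite{PR,RZ93}, the profinite closure of a rational set can be effectively
written as a finite union of sets $gH_1\cdots H_n$, with $g\in F$ and the $H_i$
finitely generated subgroups. Replacing $L_e$ by this closure does not change
its finite images. Any two homomorphisms onto members of $\pv H$ factor through
a third. Hence a system is $\pv H$-solvable if and only if it remains so for
some choice of one term in each union. After introducing new variables to split
the products, we may assume that each $L_e$ is a coset of a finitely generated
subgroup.

From now on, an \emph{automaton} $\cA$ is a finite connected inverse automaton
over $A$ with one initial and one terminal vertex. The loops at the initial
vertex define a subgroup $\pi_1(\cA)$ of $F$. The paths from the initial to the
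terminal vertex define a right coset $L(\cA)$ of this subgroup. By Stallings
folding, we may take $L_e=L(\cA_e)$ for automata $\cA_e$. A \emph{quotient} of
$\cA$ is an automaton onto which $\cA$ maps, surjectively on vertices and
edges. There are finitely many quotients, and they can be listed.

Let $\Gamma=F/\gamma_{c+1}(F)$, with profinite completion $\wh\Gamma$, and let
$\wh F_p$ be the pro-$\pv H_p$ completion of $F$. Since $F$ is residually a
finite $p$-group, it embeds in $\wh F_p$. A bar denotes closure in $\wh F_p$.
The group $\wh\Gamma_p=\wh F_p/\overline{\gamma_{c+1}(F)}$ is a quotient of
$\wh\Gamma$. In case~(II), it equals $\wh\Gamma$. In case~(I), we have
\[\wh\Gamma=\wh\ZZ^A,\qquad \wh\Gamma_p=\wh\Gamma/\mu_p\wh\Gamma,\qquad
\mu_p=p^\infty(p-1).\]
Here $d\wh\Gamma$, for a supernatural number $d$, is the intersection of the
subgroups $n\wh\Gamma$ over the positive integers $n\mid d$.

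Let $\Sol_p$ be the set of all $x\in\wh F_p^X$ with
$x_{\alpha e}^{-1}x_{\omega e}\in\overline{L_e}$ for all $e$. Let
$Z_p\subseteq\wh\Gamma^X$ be the preimage of the image of $\Sol_p$ in
$\wh\Gamma_p^X$.

\begin{prop}\label{p:glue}
The system $\Sigma$ is $\pv H$-solvable if and only if
$\bigcap_pZ_p\neq\emptyset$.
\end{prop}

\begin{proof}
If $\Sigma$ is $\pv H$-solvable, then compactness gives a solution in the
pro-$\pv H$ completion of $F$. Its image in $\wh\Gamma^X$ lies in every $Z_p$.

Conversely, let $y\in\bigcap_pZ_p$ and let $\varphi\colon F\to G\in\pv H$ be
onto. The nilpotent group $N=\gamma_{c+1}(G)$ is the product of its Sylow
subgroups $N_p$, and $N_q\leq O_{p'}(G)$ for $q\neq p$. Choose $g\in G^X$
lifting the image of $y$ in $(G/N)^X$. The group $G/O_{p'}(G)$ is a quotient of
$\wh F_p$, and $G/NO_{p'}(G)$ is a quotient of $\wh\Gamma_p$. Since $y\in Z_p$,
there is a solution in $G/O_{p'}(G)$ which is congruent to $g$ modulo
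$NO_{p'}(G)=N_pO_{p'}(G)$. It is therefore the image of $n_pg$ for some
$n_p\in N_p^X$.

The tuple $x=(\prod_pn_p)g$ is a solution modulo $O_{p'}(G)$ for every $p$.
Writing $L_e=H_ew_e$ with $H_e$ a subgroup, we get
\[x_{\alpha e}^{-1}x_{\omega e}\varphi(w_e)^{-1}\in
\bigcap_p\varphi(H_e)O_{p'}(G)=\varphi(H_e)\]
by~\eqref{e:index}. Thus $x$ is a solution for $\varphi$.
\end{proof}

\subsection{Admissible quotients of an automaton}
Fix a prime $p$ and an automaton $\cA$, and put $H=\pi_1(\cA)$. For each vertex
$u$, choose $w_u\in F$ labeling a path from the initial vertex to $u$. The map
$u\mapsto\overline Hw_u$ defines a morphism from $\cA$ to the Schreier graph of
$\overline H\backslash\wh F_p$. Its image is a quotient of $\cA$, denoted
$\cA^{(p)}$. We need to recognize this quotient uniformly in $p$.

Let $\cB$ be any quotient of $\cA$ and put $K=\pi_1(\cB)$. Compute a basis
$k_1,\ldots,k_r$ of $K$, finitely many generators $h_i$ of $H$, and the image
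$J$ over $\ZZ\Gamma$ of the matrix of Fox derivatives
$(\partial h_i/\partial k_j)$. Let $M(\cA,\cB)$ be the quotient of the left
module $(\ZZ\Gamma)^r$ by the submodule generated by the rows of $J$.

A \emph{cocycle} from $K$ to a $\Gamma$-module $V$ is a map $\delta$ with
$\delta(gh)=\delta(g)+g\delta(h)$. Its values on a basis may be prescribed
freely, and $\delta(h_i)=\sum_jJ_{ij}\delta(k_j)$. So
$\Hom_\Gamma(M(\cA,\cB),V)$ is the group of cocycles $K\to V$ vanishing on $H$.
We say that $\cB$ is \emph{$p$-admissible} if this group is zero for every
finite $\FF_p\Gamma$-module $V$ on which $\Gamma$ acts through a member of
$\pv W_p$.

\begin{lem}\label{l:adm}
If $\cB$ is $p$-admissible, then $\pi_1(\cB)\subseteq\overline H$ and hence
$\overline{L(\cB)}=\overline{L(\cA)}$. Moreover, $\cA^{(p)}$ is the unique
$p$-admissible quotient of $\cA$ with the fewest vertices.
\end{lem}

\begin{proof}
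Suppose that $K=\pi_1(\cB)\not\subseteq\overline H$. Then there is an onto
homomorphism $\varphi\colon F\to G\in\pv H_p$ such that $\varphi(H)$ lies in a
maximal subgroup $S$ of $G_0=\varphi(K)$. Let $P$ be a normal $p$-subgroup of
$G$ with $G/P\in\pv W_p$, and put $P_0=P\cap G_0$. We find a nonzero cocycle
from $G_0$ to an $\FF_p[G_0/P_0]$-module $V_0$ which vanishes on $S$.

If $P_0\leq S$, take $V_0=\FF_p[G_0/S]$ and $\delta(g)=gS-S$. Otherwise,
$G_0=P_0S$. As $\Phi(P_0)\leq\Phi(G_0)\leq S$, the subgroup $D=P_0\cap S$ is
normal in both $P_0$ and $S$, and $V_0=P_0/D$ is a nontrivial elementary abelian
$p$-group. Then $G_0/D=V_0\rtimes(S/D)$, and the first coordinate is the
required cocycle. In either case, $V_0$ embeds in the induced $G/P$-module, so
$\cB$ is not $p$-admissible. This proves the first assertion.

Now let $K=\pi_1(\cA^{(p)})$, so that $K\subseteq\overline H$. Choose an onto
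homomorphism $\varphi\colon F\to G\in\pv H_p$ under which distinct cosets
$\overline Hw_u$ have distinct images. Then $\cA^{(p)}$ embeds in the Schreier
graph of $U=\varphi^{-1}\varphi(H)$, so $K$ is a free factor of $U$. Let $V$ be
as in the definition of admissibility, and let $\delta\colon K\to V$ be a
cocycle vanishing on $H$. Extend it to a cocycle on $U$.

Let $N$ consist of the elements of $\ker\varphi$ acting trivially on $V$. Then
$F/N\in\pv H_p$ and $\delta|_N$ is a homomorphism. Hence $\delta$ vanishes on
$N_1=[N,N]N^p$. Since $F/N_1\in\pv G_p*\pv H_p=\pv H_p$, we have
$K\subseteq HN_1$, and so $\delta$ vanishes on $K$. Thus $\cA^{(p)}$ is
$p$-admissible.

Finally, if vertices $u,u'$ are identified in a $p$-admissible quotient $\cB$,
then $w_uw_{u'}^{-1}\in\pi_1(\cB)\subseteq\overline H$. So $\cA^{(p)}$ is a
quotient of $\cB$.
\end{proof}

\subsection{Solving a system at one prime}
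Let $\bB=(\cB_e)_{e\in E}$, where $\cB_e$ is a quotient of $\cA_e$. We call
$\bB$ $p$-admissible if every $\cB_e$ is, and we put
$\bA^{(p)}=(\cA_e^{(p)})_{e\in E}$. A \emph{pattern} $\Pi$ for $\bB$ consists
of:
\begin{itemize}
\item an oriented tree $T$ with at most $|X|+|E|$ vertices, and a map $\tau$
from $X$ to the vertices of $T$;
\item for each $e\in E$, a subtree $T_e$ containing $\tau(\alpha e)$ and
$\tau(\omega e)$;
\item for each $e\in E$, a map $\sigma_e$ from the vertices of $T_e$ to those
of $\cB_e$, sending $\tau(\alpha e)$ to the initial vertex and
$\tau(\omega e)$ to the terminal vertex.
\end{itemize}
For an edge $f$ of $T$ from $s$ to $s'$, let $C_f$ be the set of all $w\in F$
which label a path from $\sigma_e(s)$ to $\sigma_e(s')$ in $\cB_e$, for every
$e$ such that $f$ lies in $T_e$. Forming a product of automata shows that $C_f$
is, effectively, either empty or a coset of a finitely generated subgroup.

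Let $S_\Pi\subseteq F^X$ be the set of tuples $(y_{\tau(v)})_{v\in X}$, where
$y$ runs over the labelings of the vertices of $T$ by elements of $F$ with
$y_s^{-1}y_{s'}\in C_f$ for every edge $f$ from $s$ to $s'$. Such a labeling is
determined by its value at one vertex and its increments along the edges.
Therefore,
\begin{equation}\label{e:param}
S_\Pi\text{ is the image of }F\times\prod_fC_f
\text{ under a computable tuple of group words.}
\end{equation}
Let $S(\bB)$ be the union of the finitely many sets $S_\Pi$. Following the path
in $T_e$ from $\tau(\alpha e)$ to $\tau(\omega e)$, we see that every
$x\in S(\bB)$ satisfies $x_{\alpha e}^{-1}x_{\omega e}\in L(\cB_e)$. By
Lemma~\ref{l:adm},
\begin{equation}\label{e:sound}
S(\bB)\subseteq\Sol_p\quad\text{whenever $\bB$ is $p$-admissible.}
\end{equation}

To obtain a converse, we use the Cayley graph $\Cay(\wh F_p)$. Its vertex set is
$\wh F_p$ and its edge set is $\wh F_p\times A$, the edge $(g,a)$ going from $g$
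to $ga$. A nonempty closed subgraph is \emph{connected} if its image in
$\Cay(G)$ is connected for every finite continuous quotient $G$ of $\wh F_p$.
The union of two connected subgraphs which meet is connected. A connected
subgraph is not the union of two disjoint nonempty closed subgraphs, since these
would be separated in some finite quotient. The next lemma records familiar
properties of pro-$p$ trees (cf.~\cite{RZ94,AS04}), with a proof for
completeness.

\begin{lem}\label{l:helly}
Let $(D_i)$ be a finite family of connected subgraphs of $\Cay(\wh F_p)$.
\begin{enumerate}
\item If the $D_i$ meet pairwise, then $\bigcap_iD_i$ is nonempty and
connected.
\item The intersection graph of the family is chordal, that is, it has no
induced cycle of length at least $4$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that if $C$ and $D$ are connected and meet, then $C\cap D$ is
connected. Let $x,y$ be vertices of $C\cap D$ and let
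$\varphi\colon\wh F_p\to G$ be a finite quotient. Define
\[\psi\colon F\to\FF_p[G\times A]\rtimes G,\qquad
\psi(a)=((1,a),\varphi(a))\quad(a\in A).\]
The first coordinate of $\psi(w)$ counts, with signs and modulo $p$, the edges
traversed by the path from $1$ labeled $w$ in $\Cay(G)$. The group $\psi(F)$
lies in $\pv H_p$, so $\psi$ extends to $\wh F_p$.

Choose paths from $\psi(x)$ to $\psi(y)$ in $\psi(C)$ and in $\psi(D)$. Their
labels have the same image under $\psi$. Hence their projections to $\Cay(G)$
define the same $1$-chain over $\FF_p$. This chain is supported on
$\varphi(C)\cap\varphi(D)$ and has boundary $\varphi(y)-\varphi(x)$. So
$\varphi(x)$ and $\varphi(y)$ lie in the same component of
$\varphi(C)\cap\varphi(D)$. Given a finite quotient $G_0$, compactness provides
a finer quotient $\varphi$ for which $\varphi(C)\cap\varphi(D)$ maps into the
image of $C\cap D$ in $\Cay(G_0)$. Thus that image is connected, as claimed.

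If $D_1,D_2,D_3$ meet pairwise, then $D_1\cap(D_2\cup D_3)$ is connected. So its
two parts $D_1\cap D_2$ and $D_1\cap D_3$ meet. Assertion~(1) now follows by
induction, on intersecting all members of the family with one of them. If
$D_1,\ldots,D_n$ formed an induced cycle with $n\geq4$, then the connected graph
$D_1\cap(D_2\cup\cdots\cup D_n)$ would be the disjoint union of $D_1\cap D_2$
and $D_1\cap D_n$. This proves~(2).
\end{proof}

We also use the clique tree theorem~\cite{Gav}. A chordal graph with $n$
vertices has at most $n$ maximal cliques, and these are the vertices of a tree
in which the cliques containing any given vertex span a subtree.

\begin{prop}\label{p:local}
The set $\Sol_p$ is the closure of $S(\bA^{(p)})$ in $\wh F_p^X$.
\end{prop}

\begin{proof}
One inclusion follows from~\eqref{e:sound} and Lemma~\ref{l:adm}. For the other,
let $x\in\Sol_p$ and put $H_e=\pi_1(\cA_e)$. Consider the morphism
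$q_e\colon g\mapsto\overline{H_e}x_{\alpha e}^{-1}g$ from $\Cay(\wh F_p)$ to the
Schreier graph of $\overline{H_e}$, and put $D_e=q_e^{-1}(\cA_e^{(p)})$. The
closed subgraph $D_e$ contains $x_{\alpha e}$ and $x_{\omega e}$, which $q_e$
sends to the initial and terminal vertices. It is connected: in a finite
quotient, each of its vertices is reached from the image of $x_{\alpha e}$ by a
word that can be read in $\cA_e$ from the initial vertex. For $v\in X$, put
$D_v=\{x_v\}$.

By Lemma~\ref{l:helly}, the intersection graph of $(D_i)_{i\in X\sqcup E}$ has a
clique tree $T$, which we orient arbitrarily. By the same lemma, for each
maximal clique $s$ we can choose a vertex $y_s\in\bigcap_{i\in s}D_i$. Let
$\tau(v)$ be a maximal clique containing $v$. Then $y_{\tau(v)}=x_v$ and, by
maximality, $\tau(v)$ contains every $e$ with $x_v\in D_e$. Let $T_e$ be the
subtree of cliques containing $e$, and put $\sigma_e(s)=q_e(y_s)$. This defines
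a pattern $\Pi$ for $\bA^{(p)}$.

Let $f$ be an edge of $T$ from $s$ to $s'$, and let $D$ be the intersection of
the $D_e$ such that $f$ lies in $T_e$ (the whole Cayley graph if there are
none). Then $D$ is connected and contains $y_s$ and $y_{s'}$. Let
$\varphi\colon\wh F_p\to G$ be any finite quotient fine enough that each
$\cA_e^{(p)}$ embeds in the Schreier graph of $\varphi(H_e)\backslash G$. Take a
path in $\varphi(D)$ from $\varphi(y_s)$ to $\varphi(y_{s'})$, with label $w$.
For each $e$ as above, it projects to a path in $\cA_e^{(p)}$ from
$\sigma_e(s)$ to $\sigma_e(s')$. Thus $w\in C_f$ and
$\varphi(w)=\varphi(y_s^{-1}y_{s'})$.

It follows that $y_s^{-1}y_{s'}\in\overline{C_f}$ for every $f$.
By~\eqref{e:param}, $x$ lies in the closure of $S_\Pi$.
\end{proof}

Let $Z(\bB)$ be the closure of the image of $S(\bB)$ in $\wh\Gamma^X$.
Proposition~\ref{p:local} gives
\begin{equation}\label{e:Zp}
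Z_p=\begin{cases}
Z(\bA^{(p)})+\mu_p\wh\Gamma^X&\text{in case (I),}\\
Z(\bA^{(p)})&\text{in case (II).}
\end{cases}
\end{equation}

\subsection{Deciding solvability}
It remains to handle all primes at once. We use two results of
Ax~\cite{Ax67,Ax68}; see also~\cite{FS} for the first. The input in both is a
finite system of polynomial equations with integer coefficients.
\begin{enumerate}
\item[(A1)] One can compute a finite Galois extension $\KK/\QQ$ and an integer
$n\geq1$ with the following property. Every prime $p\nmid n$ is unramified in
$\KK$, and the solvability of the equations over $\FF_p$ depends only on the
Frobenius conjugacy class of $p$.
\item[(A2)] One can decide whether the equations have a solution in $\ZZ_\ell$
for every prime $\ell$, that is, a solution in $\wh\ZZ$.
\end{enumerate}

Consider case~(I). A module for $\FF_p[(\ZZ/(p-1))^A]$ is a direct sum of
one-dimensional modules, and these correspond to the points
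$t\in(\FF_p^\times)^A$. So a quotient $\cB$ of $\cA_e$ fails to be
$p$-admissible exactly when its matrix $J$ of Laurent polynomials has rank less
than $r$ at some such point. This is the solvability over $\FF_p$ of a system of
equations which does not depend on $p$.

Apply (A1) to all these systems, take the compositum of the fields, and use
Lemma~\ref{l:adm}. We obtain $\KK$ and $n$ such that, for $p\nmid n$, the tuple
$\bA^{(p)}$ depends only on the Frobenius class of $p$. By the Kronecker--Weber
theorem, we may effectively replace $n$ by a multiple for which
$\KK\cap\QQ^{\mathrm{ab}}\subseteq\QQ(\zeta_n)$. Replacing $\KK$ by
$\KK(\zeta_n)$, we then have
\begin{equation}\label{e:abelian}
\KK\cap\QQ^{\mathrm{ab}}=\QQ(\zeta_n).
\end{equation}

For a conjugacy class $\kappa$ of $\mathrm{Gal}(\KK/\QQ)$, let $P_\kappa$ be the
set of primes $p\nmid n$ with Frobenius class $\kappa$. These primes have a
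common residue $\rho$ modulo $n$. With $v_\ell$ the $\ell$-adic valuation, put
\[d_\kappa=\prod_\ell\ell^{e_\ell},\qquad
e_\ell=\begin{cases}v_\ell(\rho-1)&\text{if }v_\ell(\rho-1)<v_\ell(n),\\
\infty&\text{otherwise.}\end{cases}\]

\begin{lem}\label{l:cheb}
If $Z\subseteq\wh\Gamma^X$ is closed, then
$\bigcap_{p\in P_\kappa}(Z+\mu_p\wh\Gamma^X)=Z+d_\kappa\wh\Gamma^X$.
\end{lem}

\begin{proof}
Let $p\in P_\kappa$. If $e_\ell$ is finite, then $\ell\neq p$ and
$v_\ell(p-1)=e_\ell$. So $\mu_p\mid d_\kappa$, and the right-hand side is
contained in the left.

Let $m$ be a positive integer dividing $d_\kappa$, and put
$n'=\mathrm{lcm}(m,n)$. Since $\gcd(m,n)$ divides $\rho-1$, there is a unit
$\rho'$ modulo $n'$ with $\rho'\equiv\rho\pmod n$ and $\rho'\equiv1\pmod m$.
By~\eqref{e:abelian}, some automorphism of $\KK(\zeta_{n'})$ restricts to an
element of $\kappa$ and sends $\zeta_{n'}$ to $\zeta_{n'}^{\rho'}$. Chebotarev's
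theorem yields $p\in P_\kappa$ with $m\mid p-1$. Hence the left-hand side lies
in $Z+m\wh\Gamma^X$ for every such $m$. By compactness, it lies in
$Z+d_\kappa\wh\Gamma^X$.
\end{proof}

\begin{algorithm}\label{a:su}
Let $\Sigma$ be given by automata $\cA_e$, in case~(I).
\begin{enumerate}
\item Compute $\KK$ and $n$ as above. For each class $\kappa$, find a prime
$p_\kappa\in P_\kappa$ and compute $d_\kappa$.
\item Compute $\bA^{(p)}$ for each $p=p_\kappa$ and each $p\mid n$, by testing
all quotients for $p$-admissibility.
\item Accept if and only if the finitely many sets
$Z(\bA^{(p_\kappa)})+d_\kappa\wh\Gamma^X$ and
$Z(\bA^{(p)})+\mu_p\wh\Gamma^X$, with $p\mid n$, have a common point.
\end{enumerate}
\end{algorithm}

Let us check that step~(3) is effective. By~\eqref{e:param}, each $Z(\bB)$ is a
computable finite union of closures of cosets of subgroups of $(\ZZ^A)^X$.
Choose one coset in each union. The question then splits into one system of
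linear equations over $\ZZ_\ell$, with integer coefficients, for each prime
$\ell$. If $\ell$ does not divide $n\prod_{p\mid n}(p-1)$, then
$d_\kappa\ZZ_\ell=0$ for all $\kappa$ and $\mu_p\ZZ_\ell=\ZZ_\ell$ for all
$p\mid n$. So the linear system is the same for all these $\ell$. Finally, the
Smith normal form of an integer linear system determines the set of primes
$\ell$ for which it is solvable over $\ZZ_\ell$.

In case~(II), we search for a certificate instead.

\begin{algorithm}\label{a:nil}
Let $\Sigma$ be given by automata $\cA_e$, in case~(II). Run the following two
searches in parallel.
\begin{enumerate}
\item Search for a homomorphism onto a member of $\pv H$ for which $\Sigma$ has
no solution. Reject if one is found.
\item Search for an integer $m\geq1$ and tuples of quotients $\bB^0$ and
$\bB^p$, for the primes $p\mid m$, such that:
\begin{enumerate}
\item $mM(\cA_e,\cB_e^0)=0$ for all $e$;
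\item $pM(\cA_e,\cB_e^p)=M(\cA_e,\cB_e^p)$ for all $e$ and all $p\mid m$;
\item $Z(\bB^0)\cap\bigcap_{p\mid m}Z(\bB^p)\neq\emptyset$.
\end{enumerate}
Accept if they are found.
\end{enumerate}
\end{algorithm}

Conditions (a) and (b) assert the existence of matrices $Y$ over $\ZZ\Gamma$
with $YJ=mI$ and $YJ\equiv I\pmod p$, respectively. Since $\Gamma$ has solvable
word problem, they can be confirmed by enumeration.

Condition~(c) is decidable. Indeed, Mal'cev coordinates identify $\Gamma$ with
some $\ZZ^h$, so that multiplication and the power map $(g,t)\mapsto g^t$ are
given by computable polynomials with rational coefficients~\cite{PHall57}. The
same polynomials give the operations of $\wh\Gamma=\wh\ZZ^h$. Given generators
of a subgroup of $\Gamma$, let $b_1,\ldots,b_l$ be the simple commutators in
them of weight at most $c$, listed by increasing weight. The subgroup equals
$\langle b_1\rangle\cdots\langle b_l\rangle$, so its closure is
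$\{b_1^{t_1}\cdots b_l^{t_l}\mid t_i\in\wh\ZZ\}$. By~\eqref{e:param}, each
$Z(\bB)$ is therefore a finite union of images of computable polynomial maps on
powers of $\wh\ZZ$. After clearing denominators, (c) becomes a finite
disjunction of instances of~(A2).

\begin{thm}\label{t:main}
Let $\pv H$ be $\pv{Su}$ or $\Gnil*\pv N_c$, with $c\geq0$. It is decidable
whether a system is $\pv H$-solvable. Hence $\pv H$ is hyperdecidable, and there
is an algorithm which, given a rational subset $L$ of $F(A)$ and $w\in F(A)$,
decides whether $w\in\Cl_{\pv H}(L)$.
\end{thm}

\begin{proof}
Algorithm~\ref{a:su} is correct by Proposition~\ref{p:glue},
equation~\eqref{e:Zp} and Lemma~\ref{l:cheb}.

For Algorithm~\ref{a:nil}, we need two theorems of P.~Hall~\cite{PHall59} on the
finitely generated nilpotent group $\Gamma$. First, simple $\ZZ\Gamma$-modules
are finite. Second, a finitely generated $\ZZ\Gamma$-module $M$ has a free
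abelian subgroup $M_0$ such that $M/M_0$ is a torsion group involving only
finitely many primes.

Let $M=M(\cA_e,\cB)$. If $M/pM$ is nonzero, then it has a simple quotient. By
the first theorem, $\cB$ is thus $p$-admissible if and only if $M=pM$. By the
second, $M/pM\cong M_0/pM_0$ for almost all $p$. So there are two
possibilities. If $M_0\neq0$, then $\cB$ is $p$-admissible for only finitely
many $p$. If $M_0=0$, then $M$ is torsion, hence annihilated by a positive
integer, and $\cB$ is $p$-admissible for almost all $p$. By Lemma~\ref{l:adm},
$\bA^{(p)}$ takes a single value $\bA^{(\infty)}$ for almost all $p$, and the
corresponding modules are torsion.

Suppose that $\Sigma$ is $\pv H$-solvable. Choose $m$ annihilating these modules
and divisible by every prime $p$ with $\bA^{(p)}\neq\bA^{(\infty)}$. Then
$\bB^0=\bA^{(\infty)}$ and $\bB^p=\bA^{(p)}$ satisfy (a) and (b). They satisfy
(c) by Proposition~\ref{p:glue} and~\eqref{e:Zp}. So the second search succeeds.

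Conversely, suppose that (a)--(c) hold. Then $\bB^0$ is $p$-admissible for
$p\nmid m$, and $\bB^p$ is $p$-admissible for $p\mid m$. By~\eqref{e:sound}, a
point of the intersection in (c) lies in every $Z_p$, so $\Sigma$ is
$\pv H$-solvable. Since the first search succeeds exactly when $\Sigma$ is not
$\pv H$-solvable, the algorithm halts and is correct.
\end{proof}

In the following corollary, finite generation for $\pv{Su}$ is the theorem of
Chen and Wu~\cite{CW}.

\begin{cor}\label{c:subgroup}
For $\pv H$ as in Theorem~\ref{t:main}, the $\pv H$-closure of a finitely
generated subgroup $H$ of $F$ is finitely generated, and a basis of it is
computable.
\end{cor}

\begin{proof}
Let $\cA$ be an automaton with $L(\cA)=H$, and let $w\in\Cl_{\pv H_p}(H)$. Apply
Proposition~\ref{p:local} to the system~\eqref{e:member} with $L=H$. Since the
trivial subgroup is $\pv H_p$-closed, the second constraint is unchanged on
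passing to $\bA^{(p)}$. Hence $w\in\pi_1(\cA^{(p)})$. This shows that
$\Cl_{\pv H_p}(H)=\pi_1(\cA^{(p)})$, and~\eqref{e:index} gives
$\Cl_{\pv H}(H)=\bigcap_p\pi_1(\cA^{(p)})$.

There are finitely many intersections of fundamental groups of quotients of
$\cA$, and each has a computable finite basis. The closure is the largest of
them whose basis lies in $\Cl_{\pv H}(H)$. It can be identified using
Theorem~\ref{t:main}.
\end{proof}

We close the section by showing that the rationality obtained in~\cite{ASS} for
$c=0$ fails in all the other cases.

\begin{prop}\label{p:nonrational}
Let $\pv H$ be $\pv{Su}$ or $\Gnil*\pv N_c$, with $c\geq1$. The free group of
rank six has finitely generated subgroups $H_1,H_2$ such that
$\Cl_{\pv H}(H_1H_2)$ is not rational.
\end{prop}

\begin{proof}
Let $F=F(a,b,r,r',s,s')$ and $Y=\langle a,b\rangle$, and let
$\lambda\colon F\to\ZZ$ be the exponent sum of $a$. All actions are on the left.
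Let $\langle s,s'\rangle$ act on $\{1,2,3\}$ by $s=(1\,2)$ and $s'=(2\,3)$, and
let $Q$ be the stabilizer of $1$. Let $\langle r,r'\rangle$ act on $\ZZ/5$ by
$r(i)=i+1$, with $r'(i)=i$ in case~(I) and $r'(i)=-i$ in case~(II). Let $P$ be
the stabilizer of $0$. Put
\[H_1=\langle Q,\,s^{-1}Ys\rangle,\qquad H_2=\langle P,\,r^{-1}Yr\rangle,\qquad
C=\Cl_{\pv H}(H_1H_2).\]
We claim that
\begin{equation}\label{e:sandwich}
\gamma_{c+1}(Y)\subseteq C\cap Y\subseteq\ker\lambda.
\end{equation}

The subgroup $Q$ is maximal in $\langle s,s'\rangle$, and the quotient by its
core is the symmetric group $S_3$. For $p\neq3$, this group is not in
$\pv H_p$. So $Q$ and $\langle s,s'\rangle$ have the same image in each member
of $\pv H_p$, whence $Y\subseteq\Cl_{\pv H_p}(H_1)$. Similarly,
$Y\subseteq\Cl_{\pv H_3}(H_2)$, because the permutation group induced on
$\ZZ/5$ is not in $\pv H_3$.

Let $y\in\gamma_{c+1}(Y)$ and let $\varphi\colon F\to G\in\pv H$ be onto. In the
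nilpotent group $\gamma_{c+1}(G)$, write $\varphi(y)=y_1y_2$, where $y_1$ has
order prime to $3$ and $y_2$ is a $3$-element. Modulo $O_{p'}(G)$, the pair
$(y_1,y_2)$ is $(\varphi(y),1)$ if $p\neq3$, and $(1,\varphi(y))$ if $p=3$.
By~\eqref{e:index}, $y_i\in\varphi(H_i)$ for $i=1,2$. This proves the first
inclusion.

For the second, let $y\in C\cap Y$ and let $n$ be a power of $3$. We define two
actions of $F$ through members of $\pv H$.

The first is on $\{1,2,3\}\times\ZZ/n$. The letters $s,s'$ permute the first
coordinate as above. The letter $a$ adds $1$ on the fiber over $1$ and fixes the
other fibers. The remaining letters act trivially. This action factors through
$(\ZZ/n)^3\rtimes S_3\in\pv G_3*\pv{Ab}_2\subseteq\pv H$. On the fiber over $1$,
the subgroup $H_1$ acts trivially, while each $h\in H_2\cup Y$ adds
$\lambda(h)$.

The second is by affine maps on a finite field containing an element $\zeta$ of
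order $n$. In case~(I), take a prime field $\FF_p$ with $p\equiv1\pmod{5n}$. Let
$r$ multiply by an element of order $5$, let $r'$ act trivially, and put $o=1$.
In case~(II), take a field of characteristic $5$, let $r(x)=x+1$ and
$r'(x)=-x$, and put $o=0$. In both cases, let $a$ be the homothety with center
$r(o)$ and ratio $\zeta$, and let $b,s,s'$ act trivially. The affine group of
the field lies in $\pv H$. The subgroups $Y$ and $H_1$ fix $r(o)$, while $H_2$
fixes $o$.

Since $y\in C$, there are $h_i\in H_i$ such that $y$ and $h_1h_2$ agree in both
actions. The first action gives $\lambda(y)\equiv\lambda(h_2)\pmod n$. In the
second, $h_2$ fixes the distinct points $o$ and $r(o)$, so it is the identity.
Its linear part is $\zeta^{\lambda(h_2)}$ times a tenth root of unity, so $n$
divides $\lambda(h_2)$. Thus every power of $3$ divides $\lambda(y)$,
and~\eqref{e:sandwich} follows.

If $C$ were rational, then its reduced words would form a regular language by
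Benois's theorem~\cite{Ben}. Take $1\neq w\in\gamma_{c+1}(Y)$, which is not a
power of $a$. The elements $a^jwa^{-j}$ lie in $C$, and their reduced forms
begin with arbitrarily long powers of $a$. Pumping in such a prefix produces an
element of $C\cap Y$ outside $\ker\lambda$, a contradiction.
\end{proof}

\section{Undecidability of denseness}\label{s:undec}

Fix $k\geq2$ and $c_1,\ldots,c_k\geq1$, and put
$\pv W=\pv N_{c_1}*\cdots*\pv N_{c_k}$. For a group $G$, define
\[R_{k+1}(G)=G,\qquad R_i(G)=\gamma_{c_i+1}(R_{i+1}(G))\quad(1\leq i\leq k).\]
A finite group $G$ lies in $\pv W$ if and only if $R_1(G)=1$. We write
$[x,y]=xyx^{-1}y^{-1}$ and $[x_1,\ldots,x_n]=[x_1,[x_2,\ldots,x_n]]$, with
$[x]=x$.

Gurevich and Koryakov~\cite{GK} proved that it is undecidable whether a finite
set of Wang tiles admits a doubly periodic tiling of the plane. We shall encode
such tilings by representations of the groups $\Lambda_m=C_2\wr(\ZZ/m)^2$. The
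\emph{standard generators} of $\Lambda_m$ are the two basis vectors of
$(\ZZ/m)^2$, followed by the generator of the copy of $C_2$ at the origin.

\begin{lem}\label{l:words}
There are a finite set $B$ and elements
\[a,b\in\gamma_{c_2}(R_3(F(B))),\qquad d\in\gamma_{c_1}(R_2(F(B)))\]
with the following property. For every $m\geq1$, there is a homomorphism
$\psi\colon F(B)\to G\in\pv W$ such that $\psi(\langle a,b,d\rangle)$ maps onto
$\Lambda_m$, with $\psi(a),\psi(b),\psi(d)$ going to the standard generators.
\end{lem}

\begin{proof}
Given $c\geq1$ and new letters $t_1,\ldots,t_c$, put
$\theta(x)=[t_c,\ldots,t_1,x]$ for a letter $x$. Evaluate this word in a wreath
product whose top group contains $C_2^c$. Send the $t_i$ to the basis of
$C_2^c$, and send $x$ to the function with value $g$ at the identity and $1$
elsewhere. By induction on $c$, the value of $\theta(x)$ is a function supported
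on $C_2^c$, all of whose values there are $g^{\pm1}$. Its value at
$t_1\cdots t_c$ is $g$.

Suppose first that $k=2$, and take $c=c_2$. Using distinct letters, put
\[a=[y_1,\ldots,y_{c_2}],\qquad b=[y'_1,\ldots,y'_{c_2}],\qquad
d=[\theta(x_1),\ldots,\theta(x_{c_1})].\]
These elements lie in the required subgroups. Let $U_j(\ZZ/m)$ be the group of
upper unitriangular matrices of size $j+1$ over $\ZZ/m$. It has class at most
$j$, and its elementary matrices $u_i=I+E_{i,i+1}$ satisfy
$[u_1,\ldots,u_j]=I+E_{1,j+1}$, an element of order $m$. Take
\[G=U_{c_1}(\ZZ/2)\wr
\bigl(U_{c_2}(\ZZ/m)\times U_{c_2}(\ZZ/m)\times C_2^{c_2}\bigr)\in\pv W.\]
Let $\psi$ send $y_i$ and $y_i'$ to $u_i$ in the first and second top factors,
respectively. Send the $t_i$ to the basis of $C_2^{c_2}$, and send $x_i$ to the
function supported at the identity with value $u_i$. Then $\psi(a)$ and
$\psi(b)$ generate $(\ZZ/m)^2$, and $\psi(d)$ is an involution supported on
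$C_2^{c_2}$. Its conjugates under $(\ZZ/m)^2$ have disjoint supports. Hence the
three elements generate $\Lambda_m$.

Now let $k>2$. Take $B,a,b,d$ for the sequence $c_1,\ldots,c_{k-1}$, and let
$c=c_k$. Extend $\theta$ to a homomorphism from $F(B)$ to
$F_1=F(B\sqcup\{t_1,\ldots,t_c\})$. Its image lies in
$\gamma_{c+1}(F_1)=R_k(F_1)$. So $\theta(a),\theta(b),\theta(d)$ lie in the
required subgroups of $F_1$. Given $\psi\colon F(B)\to G$ for the shorter
sequence, the evaluation above defines
$\psi_1\colon F_1\to G\wr C_2^c\in\pv W$. The map $\psi_1\theta$ takes values in
the base group, and one of its coordinates is $\psi$. Thus
$\theta(a),\theta(b),\theta(d)$ have the required property.
\end{proof}

\begin{thm}\label{t:undec}
Let $\pv W=\pv N_{c_1}*\cdots*\pv N_{c_k}$, with $k\geq2$ and all $c_i\geq1$.
There is a free group $F$ of finite rank such that, for every pseudovariety
$\pv H$ with
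\[\pv{Ab}*\pv W\subseteq\pv H\subseteq\Gnil*\pv W,\]
it is undecidable whether a finitely generated subgroup of $F$ is
$\pv H$-dense.
\end{thm}

\begin{proof}
Take $B,a,b,d$ from Lemma~\ref{l:words}, and let $F=F(B\sqcup\{z\})$. Put
\[d_{ij}=a^ib^jdb^{-j}a^{-i}\quad(i,j\in\ZZ),\qquad r=[d,\ldots,d,z],\]
where $d$ occurs $c_1+\cdots+c_k$ times in $r$. For $1\leq i\leq k$, we have
$d\in R_2(F)\subseteq R_{i+1}(F)$. So taking the commutator with $d$ a total of
$c_i$ times carries $R_{i+1}(F)$ into $R_i(F)$. Hence $r\in R_1(F)$.

Given a set of Wang tiles, encode the tiles by distinct strings in
$\{\pm1\}^s$, for some $s$, all beginning with $-1$. Call
$\eta\colon\ZZ^2\to\{\pm1\}$ \emph{valid} if the strings
$(\eta(si,j),\ldots,\eta(si+s-1,j))$, for $(i,j)\in\ZZ^2$, encode a tiling.
There is a computable finite list of \emph{forbidden} functions
$\beta\colon D_\beta\to\{\pm1\}$, with $D_\beta\subseteq\ZZ^2$ finite, such that
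$\eta$ is valid if and only if no translate of $\eta$ by $s\ZZ\times\ZZ$ extends
any $\beta$. A doubly periodic tiling exists if and only if some valid $\eta$
factors through $(\ZZ/m)^2$ for some $m$.

Let $\mathcal F\subseteq\ZZ F(B)$ consist of the elements
\[3,\qquad a^s-1,\qquad b-1,\qquad d_{i0}^2-1\quad(0\leq i<s),\]
together with, for each forbidden $\beta$, the product (in any order)
\[f_\beta=\prod_{(i,j)\in D_\beta}(1+\beta(i,j)d_{ij}).\]
Consider a nonzero vector over $\FF_3$ on which each $d_{ij}$ acts by the sign
$\eta(i,j)$. It is annihilated by $f_\beta$ if and only if $\eta$ does not
extend $\beta$.

For $f=\sum_ln_lg_l\in\mathcal F$, put $r^f=\prod_lg_lr^{n_l}g_l^{-1}$, in any
order. Define
\[H=\langle B,\ zr^{-1},\ r^f\ (f\in\mathcal F)\rangle.\]
We show that $H$ fails to be $\pv H$-dense if and only if a doubly periodic
tiling exists.

Suppose that $\xi$ is valid and factors through $(\ZZ/m)^2$. Let $V_0$ be the
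$\FF_3$-vector space whose basis is the set of functions
$\eta\colon(\ZZ/m)^2\to\{\pm1\}$. The group $\Lambda_m$ acts on $V_0$: the top
group acts by translations, and the generator of the copy of $C_2$ at $(i,j)$
multiplies $\eta$ by $\eta(i,j)$. Take $\psi\colon F(B)\to G$ from
Lemma~\ref{l:words}. Then $V_0$ is a module for $\psi(\langle a,b,d\rangle)$,
and it embeds in the induced $G$-module $V$.

Let $v\in V_0$ be the sum of the distinct translates of $\xi$ by
$s\ZZ\times\ZZ$. These are all valid and take the value $-1$ at the origin. So
$v\neq0$, $dv=-v$, and $fv=0$ for all $f\in\mathcal F$. Extend $\psi$ to
\[\varphi\colon F\to V\rtimes G\in\pv{Ab}*\pv W\]
by $\varphi(z)=v$. We have $[\varphi(d),v]=(d-1)v=-2v=v$, so $\varphi(r)=v$. It
follows that $\varphi$ kills $zr^{-1}$ and every $r^f$. Thus
$\varphi(H)\subseteq G$, whereas $\varphi(z)\notin G$. Hence $H$ is not dense.

Conversely, let $\varphi\colon F\to G\in\Gnil*\pv W$ be onto, with
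$\varphi(H)\neq G$. The subgroup $N=R_1(G)$ is nilpotent and contains
$\varphi(r)$. Since $[N,N]\leq\Phi(G)$, the subgroup $S=\varphi(H)[N,N]$ is
proper. As $H$ and $r$ generate $F$, we have $G=SN$ and $\varphi(r)\notin S$.
The subgroup $N\cap S$ is normal in both $N$ and $S$, hence in $G$. So
$V=N/(N\cap S)$ is a module for $Q=G/N\in\pv W$. The image $v$ of $\varphi(r)$
in $V$ is nonzero. Since $r^f\in H$, we have $fv=0$ for all $f\in\mathcal F$.

We keep the names $a,b,d_{ij}$ for their images in $Q$. The normal subgroup
$\gamma_{c_1}(R_2(Q))$ contains all the $d_{ij}$, and it is central in
$R_2(Q)$. Also, $[a,b]\in\gamma_{c_2+1}(R_3(Q))=R_2(Q)$. Therefore the $d_{ij}$
commute with one another, and conjugation by $a$ and by $b$ adds $1$ to $i$ and
to $j$, respectively.

Since $a^s$ and $b$ fix $v$, every conjugate of an element of $\mathcal F$ by
$\langle a^s,b\rangle$ annihilates $v$. In particular, $d_{ij}^2v=v$ for all
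$i,j$. As $3v=0$, the $d_{ij}$ act as commuting involutions on the
$\FF_3$-space spanned by the orbit of $v$ under the group they generate.
Decompose $v$ into common eigenvectors with distinct systems of eigenvalues.
Choose a nonzero component, and let $\eta(i,j)$ be the eigenvalue of $d_{ij}$ on
it. Every conjugate of every $f_\beta$ by $\langle a^s,b\rangle$ annihilates
this component, so $\eta$ is valid. Finally, $d_{ij}$ depends only on $i$ and
$j$ modulo $|Q|$, and hence so does $\eta(i,j)$. Thus a doubly periodic tiling
exists.
\end{proof}

Taking all $c_i$ equal to $1$, we have $\pv{Ab}*\pv W=\pv S_{k+1}$. Together
with the positive results of~\cite{MSTk}, this gives the following.

\begin{cor}\label{c:Sk}
Denseness of finitely generated subgroups of free groups in the pro-$\pv S_k$
topology is decidable if and only if $k\leq2$.
\end{cor}

\section{Decidability of kernels and of the pseudovariety $\pv J*\pv{Su}$}

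Let $M$ be a finite monoid and $\pv H$ a pseudovariety of groups. The
\emph{$\pv H$-kernel} $K_{\pv H}(M)$ consists of the elements related to $1$
under every relational morphism from $M$ to a member of $\pv H$. A subset of $M$
is \emph{$\pv H$-pointlike} if, under every such relational morphism, its
elements are related to a common element. We denote by $\pv J$ the pseudovariety
of $\mathcal J$-trivial monoids and by $\malcev$ the Mal'cev product. The next
result extends the applications in~\cite[Section~3]{ASS}, and is deduced in the
same way.

\begin{cor}
Let $\pv H$ be $\pv{Su}$ or $\Gnil*\pv N_c$. The $\pv H$-kernel and the
$\pv H$-pointlike subsets of a finite monoid are computable. The pseudovariety
$\pv J*\pv H$ is decidable, and so is $\pv V\malcev\pv H$ for every decidable
pseudovariety of monoids $\pv V$.
\end{cor}

\begin{proof}
Let $A$ generate $M$, and let $L_m\subseteq A^*$ be the regular language of
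words representing $m\in M$. Every relational morphism from $M$ to a finite
group contains one of the form $m\mapsto\varphi(L_m)$, with $\varphi$ a
homomorphism on $F(A)$. So $m\in K_{\pv H}(M)$ if and only if
$1\in\Cl_{\pv H}(L_m)$. Likewise, $Y\subseteq M$ is pointlike if and only if the
system $x_1^{-1}x_2\in L_m$ $(m\in Y)$ is $\pv H$-solvable. Both conditions are
decidable by Theorem~\ref{t:main}.

By~\cite{HMPR}, $M\in\pv V\malcev\pv H$ if and only if
$K_{\pv H}(M)\in\pv V$. Also by~\cite{HMPR}, members of $\pv J*\pv H$ are block
groups, that is, each of their regular elements has a unique inverse. By a
theorem of Steinberg (see~\cite[Theorem~3.4]{ASS}), a block group lies in
$\pv J*\pv H$ if and only if $xx^{-1}yy^{-1}=xy^{-1}$ for every
$\pv H$-pointlike pair $\{x,y\}$ of regular elements. This can now be tested.
\end{proof}

\begin{cor}
If $\pv H$ is as in Theorem~\ref{t:undec}, for instance $\pv H=\pv S_k$ with
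$k\geq3$, then the $\pv H$-kernel of a finite monoid is not computable.
\end{cor}

\begin{proof}
A subgroup $H$ of $F(A)$ is dense if and only if $1\in\Cl_{\pv H}(Ha^{-1})$ for
all $a\in A$. So it is undecidable whether $1\in\Cl_{\pv H}(L(\cA))$ for an
automaton $\cA$. Let $M$ be the transition monoid of $\cA$ over $A\cup A^{-1}$,
and write $[u]$ for the image of a word $u$ in $M$. It suffices to show that
$1\in\Cl_{\pv H}(L(\cA))$ if and only if some element of $K_{\pv H}(M)$ takes
the initial vertex to the terminal vertex.

Sufficiency follows by considering the relational morphisms
$m\mapsto\{\varphi(u)\mid[u]=m\}$, for $\varphi\colon F(A)\to G\in\pv H$. For
necessity, choose a relational morphism $\mu\colon M\to G\in\pv H$ with
$\mu^{-1}(1)=K_{\pv H}(M)$, which exists as $M$ is finite. For $a\in A$, choose
$g_a\in\mu([a])$ and $g'_a\in\mu([a^{-1}])$. Then
\[g_a^{-1}=g_a'(g_ag_a')^{|G|-1}\in\mu([a^{-1}]),\]
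since $[a^{-1}aa^{-1}]=[a^{-1}]$. So the homomorphism
$\varphi\colon a\mapsto g_a$ satisfies $\varphi(u)\in\mu([u])$ for every word
$u$. If $1\in\Cl_{\pv H}(L(\cA))$, then some word $u$ accepted by $\cA$ has
$\varphi(u)=1$, and $[u]\in K_{\pv H}(M)$.
\end{proof}

The problem of computing pro-solvable closures, discussed in~\cite{MSW}, is not
resolved by these results. Our algorithms need a bound on the nilpotency class
of the common quotient $\Gamma$. The proof of Theorem~\ref{t:undec}, on the
other hand, uses the laws of $\pv W$ to make the elements $d_{ij}$ commute, and
the class of all finite solvable groups satisfies no nontrivial law. For the
same reasons, we do not know whether denseness is decidable for
$\Gnil*\Gnil=\bigcup_c\Gnil*\pv N_c$.

\end{document}
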